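\documentclass{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{corol}[thm]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ii}{{\rm i}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Jensen polynomials of $M$-matrices satisfy the wedge inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\footnotesize
{\bf Key words.} $M$-matrices, Newton's inequalities, Jensen polynomials,
Dmitriev--Dynkin wedge, stable polynomials, nonnegative inverse eigenvalue
problem.

\medskip
{\bf AMS subject classification.} Primary 15A42; Secondary 15A15, 15A29,
15B48, 26D05, 30C15.\par}

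\begin{abstract}
Let $c_j$ be the normalized coefficients of the characteristic polynomial of an
$M$-matrix. It is shown that the zeros of every nonzero polynomial
$\sum_j(-1)^j\binom mj c_{k+j}z^{m-j}$, $m\ge2$, lie in the wedge
$|\arg(z-l)|\le\pi/2-\pi/m$, whose vertex $l\ge0$ is the least real zero.
The angle is best possible for every $k$, every $m$ and every order of the
matrix. The case $m=2$ is Holtz's theorem that $M$- and inverse $M$-matrices
satisfy Newton's inequalities, and the case of maximal $m$ is the eigenvalue
bound of Dmitriev and Dynkin. The cases in between give new necessary
conditions on the spectra of nonnegative matrices.
\end{abstract}

\section{Introduction}

Newton's inequalities, proved for $M$- and inverse $M$-matrices by
Holtz~\cite{H}, constrain three consecutive coefficients of the characteristic
polynomial. The purpose of this paper is to extend them to a sharp constraint
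on any number of consecutive coefficients.

For a real matrix $A$ of order $n$ and a set $\alpha\subseteq\{1,\dots,n\}$
with $\#\alpha$ elements, write $A[\alpha]$ for the corresponding principal
minor, with $A[\emptyset]:=1$. A \emph{$Z$-matrix} is a real matrix with no
positive entry off the diagonal. An \emph{$M$-matrix} is a $Z$-matrix with no
negative principal minor. If it is nonsingular, all its principal minors are
positive~\cite[Chapter~6]{BP}, and its inverse is called an \emph{inverse
$M$-matrix}. Put
\[
 c_j=c_j(A):=\binom nj^{-1}\sum_{\#\alpha=j}A[\alpha],\qquad j=0,\dots,n,
\]
and form the \emph{Jensen polynomials}
\[
 J_{k,m}(z)=J_{k,m}(z;A):=\sum_{j=0}^m(-1)^j\binom mj c_{k+j}\,z^{m-j},
 \qquad k\ge0,\quad m\ge2,\quad k+m\le n.
\]
Up to a constant factor, $J_{0,m}$ is the $(n-m)$th derivative of the
characteristic polynomial. Say that a real polynomial of degree $m$ satisfies
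the \emph{wedge inequality} if it has a real zero and, with $l$ its least real
zero,
\begin{equation}\label{wedge}
 |\arg(\lambda-l)|\le\frac\pi2-\frac\pi m
 \qquad\text{for each of its zeros }\lambda\ne l.
\end{equation}

The two extreme values of $m$ are familiar. For $m=2$, condition~\eqref{wedge}
says that both zeros are real, so for the quadratics $J_{j-1,2}$ it turns into
Newton's inequalities
\begin{equation}\label{newton}
 c_j^2\ge c_{j-1}c_{j+1},\qquad j=1,\dots,n-1.
\end{equation}
For $m=n$, it is the bound on the eigenvalues of a $Z$-matrix that goes back
to Dmitriev and Dynkin~\cite{DD}; see also Kellogg~\cite{K}.

Holtz's theorem, which answered a question in~\cite{HS}, has since been given
multivariate forms. For an $M$-matrix $A$ and $Y=\diag(y_1,\dots,y_n)$,
Br\"and\'en and Huh~\cite{BH} proved that $\det(y_0I+YA)$ is Lorentzian. Fang
and Ma~\cite{FM1,FM2} proved that $\det(Y+A)$ is a G{\aa}rding polynomial, even
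an ideal one, and that $\det(Y+y_0A)$ is Lorentzian. For the univariate
polynomial $p(x)=\det(xI+A)$, the Lorentzian property amounts to~\eqref{newton}
and the absence of internal zeros among the $c_j$. Both G{\aa}rding properties
amount to
\begin{equation}\label{mrs}
 r(p)\ge r(p')\ge\dots\ge r(p^{(n-1)}),
\end{equation}
where $r(\cdot)$ is the largest real zero, whose existence is part of the
assertion.

Section~2 proves, through a sequence of lemmas, that \emph{all} nonzero Jensen
polynomials of an $M$-matrix satisfy~\eqref{wedge} and that the angle is
optimal for each of them (Theorem~\ref{main}). In fact, $A$ need only be a
$Z$-matrix with $c_1,\dots,c_k>0$. Section~3 gives applications to nonnegative
matrices and shows that the new inequalities do not follow
from~\eqref{newton}, \eqref{mrs} and the Dmitriev--Dynkin bound.

\section{Proof of the wedge inequalities}

The Jensen polynomials are obtained by symmetrizing $\det(Y+A)$ and then
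keeping $m$ of the variables. The plan is to show that each elementary step of
the symmetrization can be traded, without losing a given complex zero, for a
change in the cycle expansion of the determinant.

Let $V$ be a finite set. Polynomials in the variables $y=(y_v)_{v\in V}$ will
be real and \emph{multi-affine}, i.e., of degree at most one in each variable.
For $\alpha\subseteq V$, write $y^\alpha:=\prod_{v\in\alpha}y_v$ and
$\partial^\alpha:=\prod_{v\in\alpha}\partial_v$, and let $\one_\alpha$ be the
indicator vector of $\alpha$. The differential operators below have constant
coefficients, so they commute; moreover $\partial_v^2=0$. An operator that
involves only the variables in $U\subseteq V$ is determined by its value
on~$y^U$.

A \emph{cycle operator} is a finite product of factors
\[
 1+d\,\partial_v\quad(d\in\R)\qquad\text{and}\qquad
 1-w\,\partial^\alpha\quad(w\ge0,\ \alpha\ne\emptyset).
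\]
The former translates $y_v$ by $d$ and the latter has inverse
$1+w\partial^\alpha$, so cycle operators are invertible. If $A$ is a $Z$-matrix,
expanding the determinant over families of disjoint cycles gives
\begin{equation}\label{DA}
 \det(Y+A)=D_A\,y_1\cdots y_n,\qquad
 D_A:=\sum_\alpha A[\alpha]\partial^\alpha
 =\prod_{i}(1+a_{ii}\partial_i)\prod_\gamma(1-w_\gamma\partial^\gamma).
\end{equation}
Here $\gamma$ runs over the directed cycles of length at least $2$, the
derivative $\partial^\gamma$ is taken over the vertices of $\gamma$, and
$w_\gamma\ge0$ is the product of $-a_{ij}$ over its arcs. Thus $D_A$ is a cycle
operator.

A real polynomial is \emph{stable} if it is identically zero or does not
vanish when all variables have positive imaginary parts. The following standard
facts will be used; see the survey~\cite{W}.
\begin{itemize}
\item[(F1)] If $g$ and $h$ are stable, so is $h(\partial)g$
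 (Lieb and Sokal~\cite{LS}).
\item[(F2)] A stable multi-affine $h$ satisfies
 $\partial_uh\,\partial_vh\ge h\,\partial_u\partial_vh$ on $\R^V$
 (Br\"and\'en~\cite{Br}).
\item[(F3)] If $f$ is symmetric and multi-affine and $\eta_1,\dots,\eta_m$ lie
 in a closed half-plane, then $f(\eta_1,\dots,\eta_m)=f(\eta,\dots,\eta)$ for
 some $\eta$ in that half-plane (Grace, Walsh and Szeg\H{o}).
\item[(F4)] A locally uniform limit of polynomials without zeros in a connected
 open subset of $\mathbb{C}^N$ has no zeros there or vanishes identically
 (Hurwitz).
\end{itemize}

For a multi-affine $P$, put
\[
 \CC(P):=\{x\in\R^V: P(x')>0\text{ for all }x'\ge x\}
 =\{x\in\R^V: P(x)>0,\ \partial^\alpha P(x)\ge0\text{ for all }\alpha\}.
\]
The two descriptions agree because an affine function that is nonnegative on
$[0,\infty)$ has nonnegative slope. The first lemma belongs to the theory of
G{\aa}rding polynomials~\cite{FM1}; a direct proof is included.

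\begin{lem}\label{open}
Let $P=Dg$, where $D$ is a cycle operator and $g$ is stable. Then $\CC(P)$ is
open, and
\begin{itemize}
\item[\rm(a)] a path on which $P>0$ and which meets $\CC(P)$ lies in $\CC(P)$;
\item[\rm(b)] each $\partial^\alpha P$ is identically zero or positive on
 $\CC(P)$;
\item[\rm(c)] $\CC((1-w\partial^\alpha)P)\subseteq\CC(P)$ for $w\ge0$ and
 $\alpha\ne\emptyset$.
\end{itemize}
\end{lem}

\begin{proof}
Part (c) follows by applying $1+w\partial^\alpha$. Openness implies (a), since
$\CC(P)$ is relatively closed in $\{P>0\}$. It implies (b) by the minimum
principle, since $\partial^\alpha P$ is harmonic and nonnegative on $\CC(P)$.
Openness is proved by induction on the number of factors of $D$.

Let $P=g$ and $x\in\CC(g)$. If $h=\partial^\alpha g$ is positive at $x$, then
on the orthant $\{x'\ge x\}$ the ratio $\partial_vh/h$ is nonnegative and, by
(F1) and (F2), nonincreasing in each variable. So $\partial_vh(x)=0$ forces
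$\partial_vh\equiv0$. Hence every derivative of $g$ is positive at $x$ or
identically zero, and $x$ is an interior point of $\CC(g)$.

Translations preserve openness. Suppose, then, that $\CC(P)$ is open, and let
$\widetilde P=(1-w\partial^\alpha)P$, where we may assume
$\partial^\alpha P\not\equiv0$. Let $v\in\alpha$, $x\in\CC(P)$ and $x'\ge x$.
For $0\le t<(P/\partial_vP)(x)$, the point $x-t\one_{\{v\}}$ is in $\CC(P)$
by~(a), so $P(x'-t\one_{\{v\}})>0$. Thus $P/\partial_vP$ is nondecreasing on
$\CC(P)$. So are the positive functions
\begin{equation}\label{ratio}
 \frac{\partial^\beta P}{\partial_v\partial^\beta P}(x)
 =\lim_{s\to\infty}\frac{P}{\partial_vP}(x+s\one_\beta),
 \qquad\beta\subseteq\alpha\setminus\{v\},
\end{equation}
and so is $P/\partial^\alpha P$, a product of such functions. Together with~(c),
this gives $\CC(\widetilde P)=\{x\in\CC(P):\widetilde P(x)>0\}$, which is open.
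\end{proof}

Now fix a set $S\subseteq V$ with $\#S=m\ge2$, and let
\[
 \Sigma:=\{\zeta\ne0:|\arg\zeta|<\pi/2+\pi/m\}.
\]
Call $P$ \emph{sectorial} if $P(x+\zeta\one_S)\ne0$ for all $x\in\CC(P)$ and
$\zeta\in\Sigma$. The next lemma is a version of the Dmitriev--Dynkin bound for
cycle operators. The logarithmic series in its proof is familiar from the
theory of the repulsive lattice gas~\cite{SS}.

\begin{lem}\label{base}
For every cycle operator $D$, the polynomial $P=Dy^V$ is sectorial.
\end{lem}

\begin{proof}
Step 1 (reduction to $V=S$). After a translation, the point of $\CC(P)$ under
consideration is $0$. Let $v\notin S$. Collecting the factors that contain
$\partial_v$, write $D=D_0(1+(d-L)\partial_v)$. Here $d\in\R$, $D_0$ is a cycle
operator in the other variables, and $L$ is a nonnegative combination of
derivatives $\partial^\beta$ with $\emptyset\ne\beta\subseteq V\setminus\{v\}$.
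Then $\partial_vP=D_0y^{V\setminus\{v\}}$ and
$P|_{y_v=0}=(d-L)\partial_vP$. Since $P$ has nonnegative coefficients and
$P(0)>0$, we have $d>0$. As $L$ is nilpotent,
\[
 1-\frac Ld=\exp\Big(-\sum_{j\ge1}\frac{L^j}{j\,d^j}\Big)
 =\exp\Big(-\sum_{\beta\ne\emptyset}w_\beta\partial^\beta\Big)
 =\prod_{\beta\ne\emptyset}(1-w_\beta\partial^\beta)
\]
with $w_\beta\ge0$. So $P|_{y_v=0}$ has the same form as $P$, up to a positive
factor, and $0\in\CC(P|_{y_v=0})$. Repeating this, we may assume $V=S$.

Step 2 ($m=2$). Here $P=(y_1+d_1)(y_2+d_2)-w$ with $w\ge0$. For $x\in\CC(P)$,
both zeros of $\zeta\mapsto P(x+\zeta\one_S)$ are real, hence negative.

Step 3 ($m\ge3$). The half-plane
$H:=\{\eta:\re(e^{-\ii\pi/m}\eta)\ge0\}$ contains the upper half of $\Sigma$
and has $1$ in its interior. As $P$ is real, it suffices to prove
\begin{equation}\label{tube}
 P(x+z)\ne0\qquad\text{for all }x\in\CC(P),\ z\in H^V.
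\end{equation}
This holds for $y^V$, since $\CC(y^V)$ is the open positive orthant, and it is
preserved by translations. Assume it for $P$ and consider
$\widetilde P=(1-w\partial^\alpha)P$. Let
$x\in\CC(\widetilde P)\subseteq\CC(P)$ and $z\in H^V$.

Each $\partial^\beta P=\lim_{s\to\infty}s^{-\#\beta}P(\,\cdot+s\one_\beta)$ is
a nonzero polynomial. Applying (F4) on the interior of $x-\eps\one_V+H^V$, with
$\eps>0$ small, shows that $\partial^\beta P(x+z)\ne0$. Put
$\varphi:=P/\partial_vP$. For $0\le t<\varphi(x)$, property~\eqref{tube} at the
point $x-t\one_{\{v\}}$ gives $\varphi(x+z)-t+\eta\ne0$ for all $\eta\in H$.
Therefore $\varphi(x+z)-t\in H$, and letting $t\to\varphi(x)$ yields
$\varphi(x+z)/\varphi(x)\in1+H$. By the limit relation~\eqref{ratio}, the same
is true with $\partial^\beta P/\partial_v\partial^\beta P$ in place of
$\varphi$. Multiplying $\#\alpha\le m$ of these ratios, we obtain
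\[
 \frac{P}{\partial^\alpha P}(x+z)
 =\frac{P}{\partial^\alpha P}(x)\prod_{j=1}^m(1+\eta_j),\qquad\eta_j\in H,
\]
where $\eta_j=0$ for $j>\#\alpha$. If $\widetilde P(x+z)=0$, the last product
equals $b:=w\,\partial^\alpha P(x)/P(x)\in[0,1)$. By~(F3), $(1+\eta)^m=b$ for
some $\eta\in H$. But then, for some integer $j$,
\[
 \cos\frac\pi m\le\re\big(e^{-\ii\pi/m}(1+\eta)\big)
 =b^{1/m}\cos\frac{(2j-1)\pi}m<\cos\frac\pi m .
\]
This contradiction proves~\eqref{tube} for $\widetilde P$.
\end{proof}

The trade announced above takes place in a family of quadratic polynomials.
Let $U:=\{1,2,3,4\}$, and let $\LL$ be the closed set of all polynomials
\[
 \psi(t)=1+\sum_{j\in U}a_jt_j+\sum_{i<j}b_{ij}t_it_j
\]
for which all $a_j\ge0$ and the quadratic form
$\Delta_\psi:=(\sum_ja_jt_j)^2-4\sum_{i<j}b_{ij}t_it_j$ is nonnegative definite.

\begin{lem}\label{quad}
Every $\psi\in\LL$ is stable and satisfies $0\le b_{ij}\le a_ia_j$. Moreover,
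either
\begin{equation}\label{split}
 \psi=\Big(1+\sum_{j\in\alpha}a_jt_j\Big)
      \Big(1+\sum_{j\in U\setminus\alpha}a_jt_j\Big)
 \qquad\text{for some }\alpha\subseteq U,
\end{equation}
or there is a real linear space of polynomials, of dimension at least $3$, such
that $\psi+\delta\in\LL$ for all its sufficiently small elements $\delta$.
\end{lem}

\begin{proof}
The bounds on $b_{ij}$ come from the principal minors of order $2$ of
$\Delta_\psi$. Discard the indices with $a_j=0$, and put $w_j:=a_j/2$ and
$\ell:=\sum w_jt_j$. If $d$ is the rank of $\Delta_\psi$, there are unit
vectors $x_j$ spanning $\R^d$ such that, for real $t$,
\[
 \psi=(1+\ell)^2-|\xi|^2,\qquad\xi:=\sum_jw_jt_jx_j .
\]
If $d\le1$, this is a factorization~\eqref{split}, and $\psi$ is stable.

Let $d\ge2$. For real vectors $p,q$ with all $q_j>0$, the quadratic
$s\mapsto\psi(p+sq)$ has leading coefficient $\ell(q)^2-|\xi(q)|^2>0$ and is
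nonpositive where $1+\ell(p+sq)=0$. Its zeros are therefore real, so
$\psi(p+\ii q)\ne0$ and $\psi$ is stable. For a quadratic form $B$ on $\R^d$,
put
\[
 \delta_B:=(1+\ell)\sum_jw_jB(x_j)t_j-B(\xi)
 =\sum_jw_jB(x_j)t_j+\sum_{i<j}w_iw_jB(x_i-x_j)t_it_j .
\]
The linear map $B\mapsto\delta_B$ is injective because the $x_j$ span $\R^d$,
so its range has dimension $d(d+1)/2\ge3$. Finally,
\[
 \psi+\delta_B=(1+\ell)(1+\ell')-N,\qquad
 \ell':=\sum_jw_j(1+B(x_j))t_j,\quad N:=|\xi|^2+B(\xi).
\]
Hence $\Delta_{\psi+\delta_B}=(\ell-\ell')^2+4N$, and $\psi+\delta_B\in\LL$ for
small $B$.
\end{proof}

Identify $U$ with four elements of $V$ and define, for $0\le\theta\le1$,
\begin{equation}\label{Phi}
 \Phi:=\theta(\partial_1+\partial_3)(\partial_2+\partial_4)
 +(1-\theta)(\partial_1+\partial_4)(\partial_2+\partial_3).
\end{equation}
The following lemma is the main step. A complex zero imposes two real linear
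conditions, whereas Lemma~\ref{quad} provides three free parameters. Such a
count is used in the same way for rank reduction in semidefinite
programming~\cite{Ba,Pa}.

\begin{lem}\label{step}
Let $g$ be stable, with nonnegative coefficients and $\partial^Ug\not\equiv0$.
Suppose that $Dg$ is sectorial for every cycle operator $D$. Then $\Phi g$ is
stable, and $D\Phi g$ is sectorial for every cycle operator $D$.
\end{lem}

\begin{proof}
Given $R>0$ and $\psi=\sum_{\alpha\subseteq U}\psi_\alpha t^\alpha$, put
\[
 T_\psi:=\prod_{j\in U}(1-R\partial_j)
 \sum_{\alpha\subseteq U}\psi_\alpha\partial^{U\setminus\alpha},
 \qquad\text{so that}\quad T_\psi y^U=\psi(y_1-R,\dots,y_4-R).
\]
If $\psi$ is stable, so is $t^U\psi(1/t_1,\dots,1/t_4)$, and $T_\psi$ preserves
stability by~(F1). Comparing values on $y^U$ shows that $\Phi=4R^2T_{\psi^0}$,
where
\[
 \psi^0:=\theta\Big(1+\frac{t_1+t_3}{2R}\Big)\Big(1+\frac{t_2+t_4}{2R}\Big)
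 +(1-\theta)\Big(1+\frac{t_1+t_4}{2R}\Big)\Big(1+\frac{t_2+t_3}{2R}\Big).
\]
The two products have the same linear part, so $\Delta_{\psi^0}$ is a convex
combination of squares and $\psi^0\in\LL$. In particular, $\Phi g$ is stable.

Suppose that some $D\Phi g$ is not sectorial. Absorbing a translation into $D$
and writing $Q:=Dg$, we have
\[
 0\in\CC(\Phi Q),\qquad(\Phi Q)(\zeta\one_S)=0\quad\text{for some }\zeta\in\Sigma.
\]
The polynomial $\partial_1\partial_2\Phi Q=\partial^UQ=D\partial^Ug$ is nonzero,
hence positive at $0$ by Lemma~\ref{open}(b). Scale $g$ so that
$\partial^UQ(0)=1$. Then, for distinct $i,j\in U$ and $R\to\infty$,
\[
 r_j:=-(\partial^{U\setminus\{j\}}Q)(-R\one_U)=R+O(1),\qquad
 r_{ij}:=(\partial^{U\setminus\{i,j\}}Q)(-R\one_U)=R^2+O(R).
\]
Fix $R$ so large that $r_j>0$ and $r_{ij}\le\frac32r_ir_j$. Put
$P_\psi:=T_\psi Q$; this is linear in $\psi$.

Step 1 (positivity is an open condition). There is an $s_0\ge0$ such that
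$Q(\,\cdot+s_0\one_V)$ has nonnegative coefficients. Indeed, $g$ has
nonnegative coefficients, and so does each factor of $D$ when composed with a
large positive translation. If $\psi$ has nonnegative coefficients, then so
does $P_\psi(\,\cdot+(s_0+R)\one_V)$. If, in addition, $\psi\in\LL$ or $T_\psi$
is a positive multiple of a cycle operator, then Lemma~\ref{open}(a) applies to
$P_\psi$ and gives
\begin{equation}\label{crit}
 0\in\CC(P_\psi)\iff P_\psi(s\one_V)>0\ \text{ for }0\le s\le s_0+R.
\end{equation}
The condition on the right is preserved by small changes of $\psi$.

Step 2 (compactness). The set
\[
 \KK:=\{\psi\in\LL: P_\psi\text{ has nonnegative coefficients},\
 P_\psi(\zeta\one_S)=0\}
\]
is closed and contains $\psi^0$. For $\psi\in\KK$,
\[
 0\le\partial_iP_\psi(0)=a_i-\sum_{j\ne i}b_{ij}r_j,\qquad
 0\le P_\psi(0)=1-\sum_ia_ir_i+\sum_{i<j}b_{ij}r_{ij},
\]
where $b_{ji}:=b_{ij}$. Multiplying the first inequality by $r_i$ and summing
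gives
\[
 \sum_ia_ir_i\ge2\sum_{i<j}b_{ij}r_ir_j\ge\frac43\sum_{i<j}b_{ij}r_{ij}.
\]
The second inequality now yields $\sum_ia_ir_i\le4$. Since
$0\le b_{ij}\le a_ia_j$, the set $\KK$ is compact.

Step 3 (an extremal $\psi$ splits). Among the points of $\KK$ at which
$P_\psi(0)$ is maximal, choose one whose coefficient vector has the largest
Euclidean norm. Then $P_\psi(0)\ge P_{\psi^0}(0)>0$, so $0\in\CC(P_\psi)$.
If $\psi$ is not of the form~\eqref{split}, the space in Lemma~\ref{quad}
contains a $\delta\ne0$ with $P_\delta(\zeta\one_S)=0$. By~\eqref{crit}, both
$\psi+\eps\delta$ and $\psi-\eps\delta$ lie in $\KK$ for small $\eps>0$.
Maximality forces $P_\delta(0)=0$, so both are maximizers. One of them has a
larger norm than $\psi$, which is impossible. Hence $\psi$ has the
form~\eqref{split}.

Step 4 (return to cycle operators). A factor $1+\sum_{j\in\alpha}a_jt_j$ with
$\alpha\ne\emptyset$ is the limit, as $\eps\downarrow0$, of
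\[
 \frac1\eps\Big(\prod_{j\in\alpha}\big(1+\eps(a_j+\eps)t_j\big)-(1-\eps)\Big).
\]
For $0<\eps<1$, this polynomial has nonnegative coefficients and is a positive
multiple of
\[
 \prod_{j\in\alpha}(t_j+d_j)-w
 =(1-w\partial^\alpha)\prod_{j\in\alpha}(1+d_j\partial_j)\,t^\alpha
\]
with $w\ge0$. The two factors in~\eqref{split} involve disjoint sets of
variables. So $\psi$ is a limit of multi-affine polynomials $\psi_\eps$ with
nonnegative coefficients for which $T_{\psi_\eps}$ is a positive multiple of a
cycle operator. By hypothesis $P_{\psi_\eps}=T_{\psi_\eps}Dg$ is sectorial, and
by~\eqref{crit} $0\in\CC(P_{\psi_\eps})$ for small $\eps$. Thus
$z\mapsto P_{\psi_\eps}(z\one_S)$ has no zeros in $\Sigma$. Its limit
$P_\psi(z\one_S)$ is positive at $0$ and vanishes at $\zeta\in\Sigma$, contrary
to~(F4).
\end{proof}

It remains to assemble the symmetrization from the operators~\eqref{Phi}.
Symmetrizing two variables at a time is a device of Borcea, Br\"and\'en and
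Liggett~\cite{BBL}.

\begin{thm}\label{main}
Let $A$ be of order $n$, and let $k\ge0$, $m\ge2$, $k+m\le n$.
\begin{itemize}
\item[\rm(a)] If $A$ is similar to a $Z$-matrix and $c_j(A)>0$ for
 $1\le j\le k$, then $J_{k,m}$ satisfies the wedge inequality~\eqref{wedge}.
\item[\rm(b)] If $A$ is similar to an $M$-matrix, then $J_{k,m}$ vanishes
 identically or satisfies~\eqref{wedge} with $l\ge0$. If $A$ is similar to an
 inverse $M$-matrix, then $z^mJ_{k,m}(1/z)$ satisfies~\eqref{wedge} with $l>0$.
 In both cases, unless $J_{k,m}\equiv0$, every zero $\lambda\ne0$ of $J_{k,m}$
 satisfies $|\arg\lambda|\le\pi/2-\pi/m$.
\item[\rm(c)] For all $n$, $k$, $m$ there is an $M$-matrix for which a zero of
 $J_{k,m}$ gives equality in~\eqref{wedge}.
\end{itemize}
\end{thm}

\begin{proof}
The $c_j$ depend only on the spectrum, so similarity may be ignored.

(a) A uniformly random permutation of $n$ objects can be produced by a fixed
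finite sequence of transpositions, each performed independently with a
prescribed probability. Indeed, shuffle the first $n-1$ objects in this way, and
then perform $(n-1,n),(n-2,n-1),\dots,(1,2)$ with probabilities
$\frac{n-1}n,\frac{n-2}{n-1},\dots,\frac12$, which puts the last object in a
uniformly random position. Hence symmetrization in $n$ variables is a
composition of finitely many, say $N$, maps
$F\mapsto\theta F+(1-\theta)F\circ\tau$, where $\tau$ exchanges two variables.
Each such map is realized by an operator~\eqref{Phi}: if $F$ does not involve
$y_3,y_4$, then
\[
 \Phi\big(F(y_1,y_2,\dots)\,y_3y_4\big)\big|_{y_1=y_2=0}
 =\theta F(y_3,y_4,\dots)+(1-\theta)F(y_4,y_3,\dots).
\]
We say that this step retires two variables and introduces two new ones.

Let $V$ consist of the $n$ original and the $2N$ new variables. Let $\Phi_i$ be
the operator of step $i$ and $U_i$ its set of four variables. After the last
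step, all original variables are retired and $n$ \emph{final} variables remain.
Let $S$ consist of $m$ of the latter. The polynomials $g_0:=y^V$ and
$g_i:=\Phi_ig_{i-1}$ have nonnegative coefficients. Since~\eqref{Phi} contains
the term $\partial_1\partial_2$, the polynomial $g_{i-1}$ contains the product
of all variables not retired before step $i$. Therefore
$\partial^{U_i}g_{i-1}\not\equiv0$. By Lemma~\ref{base} and $N$ applications of
Lemma~\ref{step}, $g_N$ is stable and $P:=D_Ag_N$ is sectorial.

Set the original variables equal to $s$ and the other retired variables equal
to $0$. By~\eqref{DA} and the commutativity of the operators, $P$ becomes the
symmetrization of $\det(Y+A+sI)$. This is $\sum_jc_j(A+sI)\,e_{n-j}$, where the
$e_j$ are the elementary symmetric functions of the final variables. Now set
those in $S$ equal to $z$, another $k$ of them equal to $0$, and the remaining
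$n-k-m$ equal to $t$. Denote the resulting point by $X_t(s,z)$. Locally
uniformly in $(s,z)$,
\[
 \lim_{t\to\infty}\frac{P(X_t(s,z))}{t^{\,n-k-m}}
 =q_s(z):=\sum_{j=0}^m\binom mj c_{k+j}(A+sI)\,z^{m-j}.
\]
The leading coefficient $c_k(A+sI)=\sum_j\binom kj c_j(A)s^{k-j}$ of $q_s$ is
positive for $s\ge0$.

Let $x$ be any real number such that $q_0>0$ on $[x,\infty)$. Choose $s_1\ge0$
so that all principal minors of $A+s_1I$ are positive. Then choose
$x_1\ge\max(x,0)$ so that $q_s(x_1)>0$ for $0\le s\le s_1$. For large $t$, the
value $P(X_t(s,z))$ is positive along the polygonal path
\[
 (s,z):\quad(s_1,x_1)\longrightarrow(0,x_1)\longrightarrow(0,x).
\]
The starting point $X_t(s_1,x_1)$ lies in $\CC(P)$, because $D_{A+s_1I}\,g_N$
has nonnegative coefficients. By Lemma~\ref{open}(a), so does $X_t(0,x)$.
Hence $P(X_t(0,z))\ne0$ for $z\in x+\Sigma$, and by (F4) $q_0$ has no zeros in
$x+\Sigma$.

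If $q_0$ had no real zero, this would hold for all real $x$, and $q_0$ would
have no zeros at all. So $q_0$ has a largest real zero $r$. Letting
$x\downarrow r$ shows that it has no zeros in $r+\Sigma$. Since
$J_{k,m}(z)=(-1)^mq_0(-z)$, this is~\eqref{wedge} with $l=-r$.

(b) If a principal minor of an $M$-matrix is positive, so are all principal
minors contained in it. Thus $c_k=0$ implies $c_j=0$ for $j\ge k$, that is,
$J_{k,m}\equiv0$, while $c_k>0$ implies the hypothesis of~(a). In the latter
case $l\ge0$ because all $c_j\ge0$, and $l>0$ if the matrix is nonsingular. The
claim for inverses follows from $c_j(A^{-1})=c_{n-j}(A)/\det A$, which gives
\[
 J_{k,m}(z;A^{-1})=(-z)^mJ_{n-k-m,m}(1/z;A)/\det A .
\]

(c) Let $\Pi_j$ be the permutation matrix of a cycle of length $j$, and take
$A=I-(\Pi_{k+m}\oplus0)$. Then $c_j=1$ for $j<k+m$ and $c_{k+m}=1-b$, where
$b=1/\binom n{k+m}$. So $(-1)^mJ_{k,m}(z)=(1-z)^m-b$. Here $l=1-b^{1/m}$, and
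$\lambda=1-b^{1/m}e^{2\pi\ii/m}$ gives equality.
\end{proof}

For $m=2$, part (b) is the main theorem of~\cite{H}. Holtz and
Schneider~\cite[Problems 5 and 5b]{HS} also asked whether~\eqref{newton}
extends to GKK $\tau$-matrices, or at least to those with all eigenvalues in
the open right half-plane. GKK $\tau$-matrices have positive principal minors
with $A[\alpha]A[\beta]\ge A[\alpha\cup\beta]A[\alpha\cap\beta]$, and each of
their principal submatrices has a least real eigenvalue, which does not
increase when the submatrix is enlarged. The answer to both questions is no.
For small $q>0$, let
\[
 A=\begin{pmatrix}1&1-q&1-q&1-q\\0&1&1-q&1-q\\0&0&1&1-q\\2&2&2&2\end{pmatrix}.
\]
If $\alpha\subseteq\{1,2,3\}$ and $\#\alpha=j$, then $A[\alpha]=1$ and
$A[\alpha\cup\{4\}]=2q^j$, so the inequalities between minors hold. The
eigenvalues of the submatrix indexed by $\alpha$ equal $1$. Those of the
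submatrix indexed by $\alpha\cup\{4\}$ solve $x(1-x)^j=2(q-x)^j$. The least
real solution is $2$ for $j=0$; for $j\ge1$ it lies in $(0,q)$ and decreases
with $j$. So $A$ is a GKK $\tau$-matrix. As $q\to0$, its other three
eigenvalues tend to the zeros of $x^3-5x^2+3x-1$, which have positive real
parts. However, $c_2^2\to1/4$ and $c_1c_3\to5/16$.

\section{The wedge inequalities and the inverse eigenvalue problem for
nonnegative matrices}

Let $\Lambda=(\lambda_1,\dots,\lambda_n)$ be the spectrum of an entrywise
nonnegative matrix $B$ with spectral radius $\lambda_1$. Its moments
$s_i:=\sum_j\lambda_j^i$ satisfy
\begin{equation}\label{JLL}
 s_i\ge0,\qquad s_i^{\,j}\le n^{j-1}s_{ij},\qquad i,j\ge1,
\end{equation}
the second family being that of Loewy and London~\cite{LL} and
Johnson~\cite{J}. Since $\lambda_1I-B$ is an $M$-matrix, the shifted tuple
$(\lambda_1-\lambda_j)_j$ satisfies~\eqref{newton}, \eqref{mrs} and the
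Dmitriev--Dynkin bound. By Theorem~\ref{main}, it must satisfy all the wedge
inequalities as well.

This last requirement does not follow from all the preceding ones together.
Take $n=7$, a small $\eps>0$, and
\[
 p(x):=x^7-21\eps^5x^2+35\eps^6x-1 .
\]
Its zeros are $\mu_j=\omega^j+3\eps^5\omega^{3j}+O(\eps^6)$, $j=0,\dots,6$,
where $\omega=e^{2\pi\ii/7}$. Let $\Lambda:=(1+\mu_j)_j$, so that the shifted
tuple is $(\mu_0-\mu_j)_j$. The older conditions are checked as follows.
\begin{itemize}
\item We have $p'=7(x^6-6\eps^5x+5\eps^6)$ and $p''=42(x^5-\eps^5)$. The
 largest real zeros of $p,p',p'',\dots$ are $\mu_0,\eps,\eps,0,\dots,0$, which
 gives~\eqref{mrs}.
\item The shifted tuple has $c_j=\mu_0^j$ for $j\le4$, $c_5=\mu_0^5-\eps^5$,
 $c_6=\mu_0^6-6\mu_0\eps^5+5\eps^6$ and $c_7=0$. Here
 $c_5^2-c_4c_6=4\eps^5+O(\eps^6)$, and the other
 inequalities~\eqref{newton} are evident.
\item At $\eps=0$, the Dmitriev--Dynkin bound is strict except at $\mu_1$ and
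 its conjugate. Now
 $\mu_0-\mu_1=(1-\omega)\big(1+3\eps^5(1+\omega+\omega^2)+O(\eps^6)\big)$,
 where $\arg(1-\omega)=-(\pi/2-\pi/7)$ and $1+\omega+\omega^2$ has positive
 imaginary part. So these two points move into the wedge.
\item The moments are $s_1=\dots=s_4=7$, $s_5=7+105\eps^5$ and
 $s_6=7+630\eps^5-210\eps^6$, which gives~\eqref{JLL} for $ij\le6$. The case
 $j=1$ is trivial. The remaining inequalities~\eqref{JLL} are strict at
 $\eps=0$. Indeed, $s_i/7$ then counts the closed walks of length $i$ from a
 given vertex in the digraph of $I+\Pi_7$, and for $j\ge2$, $ij\ge7$ some
 closed walk of length $ij$ is away from its start at time $i$. Moreover,
 $u_i:=s_i/(1+\mu_0)^i$ satisfies $|u_i-1|\le6\cdot0.91^i$ for small $\eps$.
 Hence $u_i>0$ and $7(u_i/7)^j<u_{ij}$, $j\ge2$, hold outside a finite set of
 indices independent of $\eps$. Continuity takes care of that finite set.
\end{itemize}
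On the other hand,
\[
 J_{0,6}(\mu_0-\eps+\eps u)=\eps^6\big((1-u)^6-1+6u\big)=\eps^6u^2h(u),\qquad
 h(u):=u^4-6u^3+15u^2-20u+15 .
\]
The only real zero is $u=0$. The polynomial $h$ has zeros near
$0.712\pm1.416\,\ii$, with arguments about $\pm63^\circ$, so~\eqref{wedge}
fails. For an exact verification, note that
\[
 h(te^{\ii\pi/3})=(6t^3-15t^2+15)+e^{\ii\pi/3}(-t^4+15t^2-20t),
\]
where the first bracket is at least $10/9$ for $t\ge0$. So $h$ does not vanish
on this ray, and its argument changes along it by at most $\pi$. Four zeros in
the sector $|\arg u|<\pi/3$ would force a change of $8\pi/3$.

Theorem~\ref{main} also bears on the critical points of the characteristic
polynomial $p$ of a nonnegative matrix. Johnson conjectured that they form the
spectrum of a nonnegative matrix, and Monov that their moments are nonnegative;
see~\cite{HMPT}. Both conjectures are false; see~\cite{CS}. Two consequences of
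Johnson's conjecture are nevertheless true. One is the Dmitriev--Dynkin bound
for every derivative of $p$, with the angle belonging to its own degree; this
is the case $k=0$ of Theorem~\ref{main}. The other is the Perron property.

\begin{corol}
If $p$ is the characteristic polynomial of a nonnegative matrix $B$ of order
$n\ge2$, then the largest modulus of a zero of $p'$ is itself a zero of $p'$.
\end{corol}

\begin{proof}
Let $r$ be the largest real zero of $zp'(z)$. For $d\ge2$, the polynomial
$p(z^d)$ is the characteristic polynomial of the nonnegative block cyclic
matrix with $d$ blocks $I,\dots,I,B$. Apply Theorem~\ref{main}(a) to the
negative of this matrix, with $k=0$ and $m=dn-1$. It shows that all zeros of
$z^{d-1}p'(z^d)$ have real part at most $r^{1/d}$. A zero $\mu\ne0$ of $p'$ has
a $d$th root with argument in $[-\pi/d,\pi/d]$, whence
$|\mu|\cos^d(\pi/d)\le r$. Letting $d\to\infty$ gives $|\mu|\le r$. If $r>0$,
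it is a zero of $p'$; if $r=0$, all zeros of $p'$ are $0$.
\end{proof}

Finally, Theorem~\ref{main} cannot be strengthened to say that $J_{k,m}/c_k$ is
the characteristic polynomial of an $M$-matrix. Using directed cycles, as
in~\cite{CS}, let $B=\Pi_5\oplus\Pi_6\oplus\Pi_8$ and $A=I-B$, so that
$p=(z^5-1)(z^6-1)(z^8-1)$. The moments $s_i'$ of the zeros of $p'$ are given by
\[
 \sum_{i\ge1}\frac{s_i'}i\,t^i=-\sum_{j\in\{5,6,8\}}\log(1-t^j)
 -\log\Big(1+\sum_{j\in\{5,6,8\}}\frac j{19}\,\frac{t^j}{1-t^j}\Big).
\]
Thus $s_2'=0$. Since $5+6+8$ is the only partition of $19$ into these parts,
$s_{19}'=-2\cdot5\cdot6\cdot8/19^2<0$. If $J_{0,18}(z;A)$ were the
characteristic polynomial of a $Z$-matrix, then $p'/19$ would be that of a
matrix $B'$ with nonnegative off-diagonal entries. From $\tr(B'^{\,2})=0$, the
diagonal of $B'$ would vanish. So $B'$ would be nonnegative, contradicting
$\tr(B'^{\,19})<0$.

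\end{document}
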